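\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\capof}{\mathrm{cap}}
\newcommand{\cover}{\mathrm{cover}}
\newcommand{\Touch}{\mathsf{Touch}}
\newcommand{\Near}{\mathsf{Near}}
\newcommand{\noise}{\varsigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
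\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{Learning Mixtures of Linear Regressions with General Covariates\\ in Subexponential Time via Envelope Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixture of linear regressions (MLR) labels a covariate $x\in\R^d$ with one of $k$ unknown linear functions, chosen at random. For Gaussian covariates, the time needed to learn these functions has been brought down from exponential in $k$ to polynomial. For a general covariate distribution, the known algorithms still take time $2^{\Omega(\min(d,k))}$, even without noise.

We give the first subexponential time algorithm for general covariates. It recovers all regressors of a noiseless MLR with $k=\poly(d)$ components exactly, in time $2^{O(\sqrt d\log d)}$. The covariate distribution is unknown. We require only that it gives no mass to hyperplanes, and that the $k$ predictions are $1/\poly(d)$ apart on all but an inverse polynomial fraction of covariates. The mixing weights may depend on $x$ in any way, as long as they stay above $1/\poly(d)$. The algorithm computes no moments. It lowers a ceiling onto the upper envelope of the linear functions, by a procedure that we call \emph{envelope descent}, and finds a regressor where the two meet.

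We also prove two statistical query lower bounds. If the weights may vary by a factor of $1\pm1/\poly(d)$, the complexity is $2^{\Omega(\sqrt d)}$, which matches the exponent of our algorithm up to a logarithm. If the weights are exactly uniform, it is still superpolynomial.
\end{abstract}

\section{Introduction}

A mixture of linear regressions has $k$ unknown \emph{regressors} $w_1,\dots,w_k\in\R^d$ and \emph{mixing weights} $p_1,\dots,p_k$. To generate a sample, one draws a \emph{covariate} $x$ from a distribution $\mu$ and a hidden index $j$ with probability $p_j$, and reveals $x$ together with
\[
y=\ip{w_j}{x},
\]
possibly corrupted by noise. The task is to recover the regressors from independent samples.

When $\mu=\N(0,I)$, this problem is now well understood. Li and Liang~\cite{LL18} solved it in time exponential in $k$. Chen, Li and Song~\cite{CLS20} gave the first subexponential algorithm, which reduces the dimension to $k$ and then spends time $\exp(\widetilde O(\sqrt k))$. Diakonikolas and Kane~\cite{DK20} reached quasi-polynomial time, and Cao, Qi and Wang~\cite{CQW26}, building on~\cite{DK25}, recently reached polynomial time.

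However, regression is a model of $y$ given $x$, and one seldom has reason to think that $x$ is Gaussian. The assumption fails as soon as some features are nonlinear functions of others. A single regression can be solved whatever the covariates are, and one would like to know how much of this survives mixing.

Here very little has been known. One can guess $d$ samples from the same component~\cite{FB81}, at cost about $k^d$. If $\mu$ has a density, one can interpolate and factor the polynomial $\prod_j(y-\ip{w_j}{x})$~\cite{VMS05}, at cost polynomial in $\binom{d+k}{k}$. For $k=d$ both methods take exponential time, and to our knowledge nothing faster was available.

Low-degree moments do not appear to help. Suppose that two unknown linear functions of $x$ are always of the form $(\cos\theta,\sin\theta)$, and that the $k$ equally likely labels are $\cos(\theta+2\pi j/k)$. Then $\E[y^m\mid x]$ is constant for every $m<k$. So the first $k-1$ conditional moments carry no information at all.

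In this paper we give a subexponential algorithm for general covariates. It uses a different feature of the data: the largest label that can occur at $x$ is a convex function of $x$, and it does occur with noticeable probability.

\subsection{Our Contributions}

In this subsection the regressors have norm at most one. We allow the weights $p_j(x)$ to depend on the covariate, as in a mixture of experts~\cite{JJ94}, and assume nothing about them except that $p_j(x)\ge\alpha$.

\begin{theorem}[Informal, see Theorem~\ref{thm:exact}]\label{thm:inf-exact}
Let $\mu$ be any distribution that gives zero mass to every hyperplane through the origin. Suppose that the predictions $\ip{w_j}{x}$ are pairwise more than $\rho\|x\|$ apart, except with probability $\alpha^2/(500d)$. Then all $k$ regressors can be recovered exactly from noiseless samples in time
\[
\poly\Big(\frac{d}{\alpha\rho}\Big)\cdot\exp\Big(O\Big(\sqrt{d\,\log(2/\alpha)\,\log(2d/\rho)}\Big)\Big).
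\]
In particular, the time is $2^{O(\sqrt d\log d)}$ when $\alpha,\rho\ge 1/\poly(d)$.
\end{theorem}

Every instance with distinct regressors and such a $\mu$ satisfies the second hypothesis for some $\rho>0$. For $\alpha\ge1/\poly(d)$, one can take $\rho=1/\poly(d)$ whenever the regressors are $1/\poly(d)$ apart, the one-dimensional marginals of $\mu$ have densities at most $\poly(d)$, and $\E\|x\|\le\poly(d)$. The covariates may be heavy-tailed, clustered, or supported on a curve or a variety.

The algorithm does not depend on having exact labels.

\begin{theorem}[Informal, see Theorem~\ref{thm:noise}]\label{thm:inf-noise}
Under the polynomial bounds just listed, the algorithm tolerates adversarial label noise of relative size $\noise\le2^{-C\sqrt d\log d}$, for a large enough constant $C$. It recovers every regressor to within $\noise^{2/3}$ in time $2^{O(\sqrt d\log d)}$.
\end{theorem}

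Finally, general covariates make the problem harder, at least for statistical query (SQ) algorithms~\cite{Kea98}.

\begin{theorem}[Informal, see Theorem~\ref{thm:sq}]\label{thm:inf-sq}
Consider instances as in Theorem~\ref{thm:inf-exact} with $\alpha,\rho\ge1/\poly(d)$. The SQ complexity of approximating even one regressor is
\begin{enumerate}
\item[(a)] $2^{\Omega(\sqrt d)}$, even if each $p_j(x)$ is within a factor $1\pm d^{-100}$ of a constant;
\item[(b)] $d^{\Omega(\log d/\log\log d)}$, even if $k=d$ and $p_j(x)=1/k$ exactly.
\end{enumerate}
\end{theorem}

Part (a) matches the exponent in Theorem~\ref{thm:inf-exact} up to a factor of $\log d$. Part (b) shows that no SQ algorithm extends the polynomial running time known for Gaussian covariates to general ones.

Two questions remain open. For exactly constant weights there is a gap between our upper bound and part (b). We also do not know how to tolerate noise of inverse polynomial size.

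\subsection{Related Work}

\paragraph{MLRs Beyond Standard Gaussian Covariates}
The tensor methods of~\cite{CL13,SJA16} allow other covariate distributions. They need non-degenerate regressors, together with either conditions on the higher moments of $\mu$ or knowledge of its score functions. Li and Liang~\cite{LL18} allow each component its own Gaussian covariates, at a cost exponential in $k$. Algorithms for list-decodable regression~\cite{KKK19,RY20} need certifiable anti-concentration and take time $d^{\poly(k)}$. Fitting two regressors to a worst-case finite data set is NP-hard~\cite{YCS14}.

\paragraph{Learning Intersections of Halfspaces}
Alman, Patel and Servedio~\cite{APS26} gave the first subexponential distribution-free algorithm for learning functions of a constant number of halfspaces. Patel and Vempala~\cite{PV26} learn intersections of $k$ halfspaces with margin $\rho$ in time $\poly(k,1/\rho)\exp(O(\sqrt{d\log k\log(1/\rho)}))$ for constant error. Theirs is the closest work in technique. They guess about $\sqrt d$ negative examples that violate the same halfspace, sample a random consistent halfspace, analyze it by comparing volumes, and boost by covering. Our Lemma~\ref{lem:body} adapts their volume argument, and the form of our running time comes from it.

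Their learner sees on which side of the polyhedron each example lies. In an MLR we never learn whether a label is the largest one possible at its covariate, so the data initially give no useful convex constraint on a regressor. Envelope descent builds such constraints, and Lemma~\ref{lem:contract} takes over the role that the labels play in~\cite{PV26}.

\paragraph{Statistical Query Lower Bounds}
Our lower bounds use the hidden direction method of~\cite{DKS17}, in a form that allows discrete distributions as in~\cite{DKRS23}. Given the label, the hidden coordinate is close to a discrete Gaussian, as in~\cite{BRST21}. Passing to quadratic features to obtain the exponent $\sqrt d$ is an idea from lower bounds for intersections of halfspaces~\cite{KS07,Tie24}. The new difficulty is that every component must occur at every covariate with nearly constant probability.

\section{Preliminaries}

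\subsection{Probabilistic Models}

\begin{definition}[Mixtures of linear regressions]
An instance consists of a distribution $\mu$ on $\R^d\setminus\{0\}$, distinct regressors $w_1,\dots,w_k$ of norm at most one, and measurable weights $p_j(x)\ge\alpha$ with $\sum_jp_j(x)=1$. A sample $(x,y)$ has $x\sim\mu$, a hidden index $J$ with $\Pr[J=j\mid x]=p_j(x)$, and a label with $|y-\ip{w_J}{x}|\le\noise\|x\|$. Subject to this bound, the law of $y$ given $(x,J)$ is arbitrary. The instance is \emph{noiseless} if $\noise=0$.
\end{definition}

Note that $k\le1/\alpha$. Intercepts can be included by appending a constant coordinate to $x$.

\begin{definition}[General position and margin]
The distribution $\mu$ is in \emph{general position} if $\Pr[\ip{v}{x}=0]=0$ for all $v\ne0$. The instance has \emph{margin} $\rho\in(0,1]$ if
\[
\Pr\Big[\min_{i\ne j}|\ip{w_i-w_j}{x}|\le\rho\|x\|\Big]\le\tau\triangleq\frac{\alpha^2}{500d}.
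\]
\end{definition}

A margin alone does not make the regressors identifiable. For example, if $x$ is uniform on $\{e_1,e_2\}$, then the uniform mixtures of $\pm\frac12(1,1)$ and of $\pm\frac12(1,-1)$ coincide.

For $\kappa\ge1$ and $\gamma\in(0,1]$, call $\mu$ \emph{$(\kappa,\gamma)$-anti-concentrated} if $\Pr[|\ip{v}{x}|\le t\|x\|]\le\kappa t^\gamma$ for all unit $v$ and all $t>0$. If in addition the regressors are pairwise at distance at least $\Delta\in(0,1]$, a union bound gives the margin
\begin{equation}\label{eq:margin}
\rho=\Delta\,(\tau\alpha^2/\kappa)^{1/\gamma}.
\end{equation}
If $\E\|x\|\le B$ and all one-dimensional marginals have density at most $B$, where $B\ge1$, then $\mu$ is $(3B,1/2)$-anti-concentrated. To see this, split according to whether $\|x\|\le t^{-1/2}$.

\subsection{Miscellaneous Notation}

Norms are Euclidean, $B(w,r)$ is a closed ball, and $g\sim\calC$ is a uniform point of a convex body $\calC$. Running times count samples and operations on real numbers. The algorithm is given $\alpha$ and $\rho$, and sets
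\begin{equation}\label{eq:params}
\delta_1=\frac{\rho}{48d^2},\qquad\delta_2=8d\delta_1,\qquad L=\sqrt{d\ln(2/\alpha)\ln(3/\delta_1)}+\ln\frac{1000d}{\alpha\delta_1}.
\end{equation}
Its running time will be $e^{O(L)}$. We use the inequality $e^L\ge1000d/(\alpha\delta_1)$ freely.

Dividing each sample by $\|x\|$ preserves all of our assumptions. So in Sections~\ref{sec:overview} to~\ref{sec:noise} we assume that $\|x\|=1$.

\section{Overview of Techniques}\label{sec:overview}

In this section $\alpha,\rho\ge1/\poly(d)$ and there is no noise. The \emph{envelope} is $M(x)=\max_j\ip{w_j}{x}$. A \emph{ceiling} is a function $U$ that we can evaluate and that satisfies $U\ge M$ on nearly all covariates. The constant $1$ is a ceiling.

\subsection{Random Caps}

A ceiling gives convex constraints: every regressor lies in the set of $g$ with $\ip{g}{x}\le U(x)$ for typical $x$. The \emph{cap} of such a $g$ is the set of $x$ where this inequality is nearly tight.

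The main observation is that a random feasible $g$ is nearly tight only where a given feasible $w$ is nearly tight. Indeed, contracting a convex body toward $w$ by the factor $1-\frac1{2d}$ retains half of its volume. Every point of the contracted body has at least $\frac1{2d}$ times the slack of $w$, in all constraints at once.

A random cap may be empty, so we add \emph{hints}. These are covariates at which we guess that $w$ is nearly tight, and at which we force $g$ to be so as well. A hint that lies in less than a $2^{-\widetilde\Theta(\sqrt d)}$ fraction of the caps shrinks the volume by that factor. Correct hints never cut into a small ball around $w$, so this can happen only $O(\sqrt d)$ times. We can afford to guess that many hints.

\subsection{Envelope Descent}

We would like to lower $U$ by a small step, but we must not do so where $M$ is close to $U$. Such places reveal themselves, because a sample there nearly touches $U$ with probability at least $\alpha$. We use the touching samples as hints, cover almost all of them by caps, and lower $U$ outside these caps.

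We accept a cap only if samples near the ceiling occur in it at rate about $\alpha$ or more. So while samples near the ceiling are rare overall, the accepted caps cover at most half of $\mu$, and $\E[U]$ decreases. After polynomially many rounds, an $\Omega(\alpha)$ fraction of the samples is near the ceiling.

\subsection{From a Ceiling to the Regressors}

Now consider the samples near the ceiling within one random cap. They come from a single regressor, except at covariates where two predictions almost agree. Such covariates are rare, but a cap is far smaller and might consist mostly of them. We therefore draw many caps and assign each covariate to the first cap that contains it. The resulting regions are disjoint and together have noticeable mass, so one of them is almost pure. We solve for the regressor from $d$ of its samples, hide all labels that it explains, and start again.

\section{Roadmap}

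Section~\ref{sec:facts} collects standard tools. Section~\ref{sec:caps} analyzes random caps, and Section~\ref{sec:descent} analyzes envelope descent. Sections~\ref{sec:exact} and~\ref{sec:noise} recover all regressors, without and with noise. Section~\ref{sec:sq} proves the lower bounds, with one calculation deferred to Appendix~\ref{app:hidden}.

\section{Additional Technical Preliminaries}\label{sec:facts}

\begin{fact}[\cite{BEHW89}]\label{fact:net}
Consider a class of sets of VC dimension at most $d$, and let $\xi\in(0,1)$. With probability at least $0.9$, a sample of at least $\frac{8d}{\xi}\log_2\frac{13}{\xi}$ points from $\mu$ meets every set in the class that has mass more than $\xi$.
\end{fact}

We apply this to the sets $\{x:\ip{g}{x}>V(x)\}$ with $g\in\R^d$ and $V$ a fixed function. They have VC dimension at most $d$.

\begin{fact}\label{fact:sample}
Let $\calC$ be the intersection of $B(0,3)$ with $N$ given halfspaces. Suppose that $\calC\supseteq B(w,\delta)$ for some unknown $w$ with $\|w\|\le1$, where $\delta\le1$. Then one can sample from $\calC$ within total variation distance $\zeta$ of uniform in time $\poly(d,N,1/\delta,\log(1/\zeta))$.
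\end{fact}

\begin{proof}
Write the halfspaces as $\ip{g}{u}\le b$ with $\|u\|=1$, and start at $g=0$. While some constraint has $\ip{g}{u}>b-\delta/2$, subtract $\delta u/2$ from $g$. Each step lowers $\|g-w\|^2$ by at least $\delta^2/4$. So within $4/\delta^2$ steps we have $B(g,\delta/2)\subseteq\calC$. Hit-and-run started from such a point mixes in the stated time~\cite{LV06}.
\end{proof}

If the hypothesis fails, we stop the sampler at its time bound and let it return any vector.

\paragraph{Idealized Primitives}
An \emph{estimate} of a probability, written with a hat, is computed from fresh samples to additive accuracy $e^{-13L}$. We analyze the algorithms as if every estimate had this accuracy and Fact~\ref{fact:sample} held with $\zeta=0$. In this idealized form they are always correct and take expected time at most some $T=e^{O(L)}$.

To implement them, stop after $200T$ steps and give each call to a primitive a failure probability of $1/(200T)$. By Hoeffding's inequality and Fact~\ref{fact:sample}, a call costs $e^{O(L)}$. By Markov's inequality and a coupling, the implementation succeeds with probability at least $0.99$.

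\section{Random Caps Under a Ceiling}\label{sec:caps}

Fix a function $U$ on the unit sphere and a scale $\delta\in\{\delta_1,\delta_2\}$. Define the \emph{slack} and the \emph{cap} of $g\in\R^d$ by
\[
s_g(x)=U(x)-\ip{g}{x},\qquad\capof(g)=\{x:s_g(x)\le2\delta\}.
\]
For a convex body $\calC$, let $\cover_\calC(x)=\Pr_{g\sim\calC}[x\in\capof(g)]$.

\begin{algorithm}[h]
\caption{\textsc{RandomBody}$(U,\delta,\pi)$}
\begin{algorithmic}[1]
\State Draw $z_1,\dots,z_N\sim\mu$, where $N=\lceil e^{6L}\rceil$.
\State Let $m=\lfloor d\ln(3/\delta_1)/L\rfloor+1$, and choose $r\in\{0,\dots,m-1\}$ uniformly.
\State Draw hints $x_1,\dots,x_r\sim\pi$.
\State \Return $\calC=\{g\in B(0,3):\ s_g(z_i)\ge-\delta\text{ for }i\le N,\ \ s_g(x_i)\le2\delta\text{ for }i\le r\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[A few hints make caps large]\label{lem:body}
Let $\|w\|\le1$ and $\mu\{s_w<0\}\le e^{-7L}$. Suppose that $\pi\ge\alpha\pi'$ for a probability measure $\pi'$ supported on $\{s_w\le\delta\}$. Then with probability at least $e^{-2L}$, the output of \textsc{RandomBody} is \emph{good}, meaning that
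\begin{enumerate}
\item[(i)] $B(w,\delta)\subseteq\calC$;
\item[(ii)] $\mu\{s_g<-\delta\}\le e^{-4L}$ for every $g\in\calC$;
\item[(iii)] $\pi'\{\cover_\calC\ge e^{-L}\}\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:net} with $\xi=e^{-4L}$, the constraints at the $z_i$ imply (ii) with probability at least $0.9$. With probability at least $1-Ne^{-7L}\ge0.9$, we have $s_w(z_i)\ge0$ for all $i$. Condition on both events.

Imagine drawing $m$ hints, and let $\calC_r$ be the body defined by the first $r$. Every $g\in B(w,\delta)$ has $|s_g-s_w|\le\delta$ pointwise, so $B(w,\delta)\subseteq\calC_0$.

Suppose that $\calC_r$ satisfies (i) but not (iii). Then with probability at least $\alpha/2$, the next hint has both $s_w(x_{r+1})\le\delta$ and $\cover_{\calC_r}(x_{r+1})<e^{-L}$. In that case $\calC_{r+1}$ satisfies (i), and $\vol(\calC_{r+1})<e^{-L}\vol(\calC_r)$. This cannot happen $m$ times in a row, because
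\[
e^{-Lm}<(\delta_1/3)^d\le\vol(B(w,\delta))/\vol(\calC_0).
\]
Hence one of $\calC_0,\dots,\calC_{m-1}$ is good with probability at least $(\alpha/2)^m$, and the algorithm picks it with probability $1/m$. By~\eqref{eq:params}, $m\ln(2/\alpha)\le L$ and $m\le d+1$. So the success probability is at least $0.8e^{-L}/(d+1)\ge e^{-2L}$.
\end{proof}

Call $g$ \emph{safe} for $w$ if $\mu\big(\capof(g)\cap\{s_w>6d\delta\}\big)\le e^{-4L}$.

\begin{lemma}[Random caps lie where $w$ is nearly tight]\label{lem:contract}
Let $\calC$ be good. Then for every $x$ with $s_w(x)\le\delta$,
\[
\Pr_{g\sim\calC}\big[g\text{ is safe and }x\in\capof(g)\big]\ge\tfrac12\cover_\calC(x).
\]
\end{lemma}

\begin{proof}
The map $H(g)=(1-\frac1{2d})g+\frac1{2d}w$ sends $\calC$ into itself and multiplies volumes by $(1-\frac1{2d})^d\ge\frac12$. It satisfies
\[
s_{H(g)}=\big(1-\tfrac1{2d}\big)s_g+\tfrac1{2d}s_w.
\]
If $z\in\capof(H(g))$ and $s_g(z)\ge-\delta$, this gives $s_w(z)\le6d\delta$. So by (ii), $H(g)$ is safe for every $g\in\calC$. The same identity shows that $x\in\capof(g)$ implies $x\in\capof(H(g))$. Thus the event in the lemma contains the image under $H$ of $\{g\in\calC:x\in\capof(g)\}$.
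\end{proof}

\section{Warm Start via Envelope Descent}\label{sec:descent}

We will hide the labels of the components that we have already learned. The next definition describes the resulting data.

\begin{definition}[Source]\label{def:source}
Let $I\subseteq[k]$ be nonempty. A \emph{source for $I$} is a distribution of triples $(x,y,J)$, with $x\sim\mu$ and hidden $J\in I\cup\{\bot\}$, that has the following properties. If $J=\bot$ then $y=-\infty$, and otherwise $|y-\ip{w_J}{x}|\le\delta_1/4$. For $x$ outside a set $X_0$ of mass at most $e^{-10L}$, we have $\Pr[J=j\mid x]\ge\alpha$ for every $j\in I$.
\end{definition}

Fix a source and let $M(x)=\max_{j\in I}\ip{w_j}{x}$. A \emph{ceiling} is a function $U$ with $\mu\{M>U\}\le e^{-7L}$. Given $U$, define the events
\[
\Touch=\{y\ge U(x)-\delta_1/2\},\qquad\Near=\{y\ge U(x)-7d\delta_1\}.
\]
For a sample with $J=j\in I$, writing $s=s_{w_j}(x)$, we have
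\begin{equation}\label{eq:events}
s\le\delta_1/4\ \Rightarrow\ \Touch\ \Rightarrow\ s\le\delta_1,
\qquad\qquad
s\le6d\delta_1\ \Rightarrow\ \Near\ \Rightarrow\ s\le\delta_2.
\end{equation}

\subsection{Protecting the Points of Contact}

In this subsection caps are taken at scale $\delta_1$.

\begin{algorithm}[h]
\caption{\textsc{Protect}$(U)$}
\begin{algorithmic}[1]
\State Set $Z=\emptyset$. Throughout, $\theta$ denotes $\Pr[\Touch,\ x\notin Z]$.
\While{$\widehat\theta>e^{-10L}$}
\State Let $\pi$ be the law of $x$ given $\Touch$ and $x\notin Z$, sampled by rejection.
\State Let $\calC=\textsc{RandomBody}(U,\delta_1,\pi)$, draw $g\sim\calC$, and set $R=\capof(g)\setminus Z$.
\If{$\widehat{\Pr}[\Touch,\,x\in R]\ge2e^{-2L}\widehat\theta$ \ and \ $\widehat\mu(R)\le\alpha^{-1}\widehat{\Pr}[\Near,\,x\in R]+3e^{-4L}$}
\State Add $R$ to $Z$.
\EndIf
\EndWhile
\State \Return $Z$.
\end{algorithmic}
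\end{algorithm}

\begin{lemma}[Guarantee for \textsc{Protect}]\label{lem:protect}
Let $U$ be a ceiling that can be evaluated in time $e^{O(L)}$. In expected time $e^{O(L)}$, \textsc{Protect} returns a union $Z$ of at most $12Le^{2L}$ caps such that
\[
\mu\{x\notin Z:M(x)>U(x)-\delta_1/4\}\le e^{-9L}
\qquad\text{and}\qquad
\mu(Z)\le\alpha^{-1}\Pr[\Near]+\tfrac14.
\]
\end{lemma}

\begin{proof}
Inside the loop $\theta\ge e^{-10L}/2$. Since estimates have accuracy $e^{-13L}$, every accepted $R$ satisfies
\begin{equation}\label{eq:accepted}
\Pr[\Touch,\,x\in R]\ge e^{-2L}\theta,\qquad\mu(R)\le\alpha^{-1}\Pr[\Near,\,x\in R]+4e^{-4L}.
\end{equation}
By the first inequality, each acceptance multiplies $\theta$ by at most $1-e^{-2L}$. So there are at most $12Le^{2L}$ acceptances. The accepted sets are disjoint, and summing the second inequality over them gives the bound on $\mu(Z)$.

At termination $\theta\le2e^{-10L}$. If $M(x)>U(x)-\delta_1/4$ and $x\notin X_0$, then $\Pr[\Touch\mid x]\ge\alpha$ by~\eqref{eq:events}. So the first set in the lemma has mass at most $2e^{-10L}/\alpha+e^{-10L}\le e^{-9L}$.

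It remains to show that each iteration accepts with probability at least $e^{-4L}$. Let $j$ be the most likely value of $J$ given $\Touch$ and $x\notin Z$, and let $\pi'$ be the law of $x$ given also $J=j$. Then $\pi\ge\alpha\pi'$ because $k\le1/\alpha$, and $\pi'$ is supported on $\{s_{w_j}\le\delta_1\}$ by~\eqref{eq:events}. By Lemma~\ref{lem:body}, $\calC$ is good for $w_j$ with probability at least $e^{-2L}$.

For a good $\calC$, property (iii) and Lemma~\ref{lem:contract} give
\[
\E_{g\sim\calC}\big[\one[g\text{ is safe}]\cdot\pi'(\capof(g))\big]\ge e^{-L}/4.
\]
Hence with probability at least $e^{-L}/8$, the vector $g$ is safe and $\pi'(\capof(g))\ge e^{-L}/8$. We check that such a $g$ passes both tests. First,
\[
\Pr[\Touch,\,x\in R]\ge\alpha\theta e^{-L}/8\ge4e^{-2L}\theta.
\]
Second, all of $R$ except mass $e^{-4L}+e^{-10L}$ lies in $\{s_{w_j}\le6d\delta_1\}\setminus X_0$, where $\Pr[\Near\mid x]\ge\alpha$ by~\eqref{eq:events}. So $\mu(R)\le\alpha^{-1}\Pr[\Near,\,x\in R]+2e^{-4L}$. Both bounds leave room for the estimation error.
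\end{proof}

\subsection{Lowering the Ceiling}

\begin{algorithm}[h]
\caption{\textsc{EnvelopeDescent}}
\begin{algorithmic}[1]
\State Set $U\equiv1$.
\While{$\widehat{\Pr}[\Near]<\alpha/5$}
\State Let $Z=\textsc{Protect}(U)$, and decrease $U(x)$ by $\delta_1/4$ for all $x\notin Z$.
\EndWhile
\State \Return $U$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Envelope descent]\label{thm:descent}
Given a source, \textsc{EnvelopeDescent} runs in expected time $e^{O(L)}$ and returns a ceiling $U$ with $\Pr[\Near]\ge\alpha/6$. This ceiling can be evaluated in time $e^{O(L)}$.
\end{theorem}

\begin{proof}
Let $t_0=\lceil24/\delta_1\rceil$. By Lemma~\ref{lem:protect} and induction, after $t\le t_0$ rounds we have $\mu\{M>U\}\le te^{-9L}\le e^{-7L}$. So $U$ remains a ceiling.

In each round $\Pr[\Near]\le\alpha/4$, and so $\mu(Z)\le1/2$. Thus $\E[U]$ falls by at least $\delta_1/8$. After $t_0$ rounds we would have $\E[U]\le-2$. But at that point $U\ge-6$ everywhere, and $U\ge M\ge-1$ outside a set of mass $e^{-7L}$, which gives $\E[U]>-2$. So the loop ends in fewer than $t_0$ rounds, and then $\Pr[\Near]\ge\alpha/6$.

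To evaluate $U(x)$, replay the rounds in order and test $x$ against the stored caps of each.
\end{proof}

\section{Learning All Components Under Zero Noise}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Consider a noiseless instance with weights at least $\alpha$, margin $\rho$, and covariates in general position. Given $\alpha$, $\rho$ and sample access, \textsc{LearnMixture} (Algorithm~\ref{alg:learn}) outputs $\{w_1,\dots,w_k\}$ with probability at least $0.99$. Its time and sample complexity is
\[
e^{O(L)}=\poly\big(d/(\alpha\rho)\big)\cdot\exp\Big(O\Big(\sqrt{d\log(2/\alpha)\log(2d/\rho)}\Big)\Big).
\]
\end{theorem}

\subsection{Isolating a Single Component}

In this subsection caps are taken at scale $\delta_2$. Note that $6d\delta_2=\rho$.

\begin{algorithm}[h]
\caption{\textsc{Propose}$(U)$}
\begin{algorithmic}[1]
\State Let $\pi$ be the law of $x$ given $\Near$, and let $\calC=\textsc{RandomBody}(U,\delta_2,\pi)$.
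\State Draw $g_1,\dots,g_Q\sim\calC$ independently, where $Q=\lceil e^L\rceil$.
\State Let $R_t=\capof(g_t)\setminus\bigcup_{t'<t}\capof(g_{t'})$ for each $t\in[Q]$. Choose one $t$ uniformly.
\State Draw $\lceil e^{5L}\rceil$ samples, and keep the first $d$ that satisfy $\Near$ and $x\in R_t$.
\State \Return the unique $\widehat w$ with $\ip{\widehat w}{x}=y$ on the kept samples, or $0$ if there is no unique one.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Guarantee for \textsc{Propose}]\label{lem:propose}
Suppose that the instance has margin $\rho$, and let $U$ be a ceiling with $\Pr[\Near]\ge\alpha/6$. There are $j\in I$ and an event of probability at least $e^{-4L}$ on which \textsc{Propose} keeps $d$ samples, all with $J=j$. Given this event and the chosen region, their covariates are independent draws from a distribution that is at most $e^{3L}\mu$.
\end{lemma}

\begin{proof}
Let $j$ be the most likely value of $J$ given $\Near$, so that $\Pr[\Near,\,J=j]\ge\alpha^2/6$. Let $\pi'$ be the law of $x$ given $\Near$ and $J=j$. By~\eqref{eq:events} and Lemma~\ref{lem:body}, $\calC$ is good for $w_j$ with probability at least $e^{-2L}$. Assume that it is.

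Let $S$ be the set of $t$ for which $g_t$ is safe. Suppose that $s_{w_j}(x)\le\delta_2$ and $c=\cover_\calC(x)\ge e^{-L}$. By Lemma~\ref{lem:contract},
\[
\Pr\Big[x\in\bigcup_{t\in S}R_t\Big]\ge\sum_{t=1}^Q(1-c)^{t-1}\,\frac c2\ge\frac{1-1/e}2\ge0.3.
\]
By (iii), $\pi'(\bigcup_{t\in S}R_t)$ has mean at least $0.15$. It is therefore at least $0.1$ with probability at least $0.05$. Assume this too, and put
\[
a_t=\Pr[\Near,\,x\in R_t,\,J=j],\qquad b_t=\Pr[\Near,\,x\in R_t,\,J\ne j].
\]
Then $\sum_{t\in S}a_t\ge\alpha^2/60$.

Consider a sample counted by $b_t$ for some $t\in S$. If $M(x)\le U(x)$ and $s_{w_j}(x)\le\rho$, then the slacks of $w_j$ and $w_J$ at $x$ both lie in $[0,\rho]$. In that case $|\ip{w_j-w_J}{x}|\le\rho$. The regions are disjoint, so the margin, the ceiling property and safety give
\[
\sum_{t\in S}b_t\le\tau+e^{-7L}+Qe^{-4L}\le2\tau.
\]
Hence $\sum_{t\in S}(a_t-2db_t)\ge\alpha^2/60-\alpha^2/125\ge\alpha^2/120$. Some $t$ therefore has $a_t-2db_t\ge e^{-3L}$, and it is chosen with probability $1/Q$.

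For this $t$, the expected number of eligible samples is at least $e^{2L}\ge1000d$. So $d$ samples are kept with probability at least $1/2$. Since $b_t\le a_t/(2d)$, they all have $J=j$ with probability at least $(1-\frac1{2d})^d\ge\frac12$. Given this, they are independent samples conditioned on an event of probability $a_t\ge e^{-3L}$. The total probability is at least $e^{-2L}\cdot0.05/(4Q)\ge e^{-4L}$.
\end{proof}

\subsection{Peeling}

The full algorithm has two tolerances $\noise_1,\noise_2$. In this section both are zero.

\begin{algorithm}[h]
\caption{\textsc{LearnMixture}}\label{alg:learn}
\begin{algorithmic}[1]
\State Set $\calL=\emptyset$.
\State In every sample below, replace $y$ by $-\infty$ if $|y-\ip{\widehat w}{x}|\le2\noise_2$ for some $\widehat w\in\calL$.
\While{$\widehat{\Pr}[y>-\infty]\ge\alpha/2$}
\State Let $U$ be the output of \textsc{EnvelopeDescent}.
\State Repeat $\widehat w=\textsc{Propose}(U)$ until $\widehat{\Pr}\big[|y-\ip{\widehat w}{x}|\le\noise_1\big]\ge\alpha/2$.\label{line:test}
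\State Add $\widehat w$ to $\calL$.
\EndWhile
\State \Return $\calL$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We maintain the invariant that $\calL=\{w_j:j\notin I\}$ for some $I\subseteq[k]$. By general position, two distinct regressors almost surely make different predictions. So almost surely a label is hidden exactly when $J\notin I$, and we then set $J=\bot$. If $I$ is empty, the algorithm stops. Otherwise the samples form a source for $I$, and the loop continues.

By Theorem~\ref{thm:descent} and Lemma~\ref{lem:propose}, each call to \textsc{Propose} keeps $d$ samples of one component $j\in I$ with probability at least $e^{-4L}$. The law of their covariates gives no mass to hyperplanes through the origin, so they are almost surely linearly independent. Then $\widehat w=w_j$, which passes the test in line~\ref{line:test}. Any vector outside $\{w_j:j\in I\}$ matches the label with probability zero and fails the test. So each iteration takes expected time $e^{O(L)}$ and removes one element from $I$. There are $k\le e^L$ iterations.
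\end{proof}

\section{Learning All Components Under Noise}\label{sec:noise}

\begin{theorem}\label{thm:noise}
Consider an instance with weights at least $\alpha$, regressors pairwise at distance at least $\Delta\in(0,1]$, and $(\kappa,\gamma)$-anti-concentrated covariates. Define $\rho$ by~\eqref{eq:margin} and $L$ by~\eqref{eq:params}. Suppose that we are given a noise bound $\noise\le e^{-18L/\gamma}$, and set $\noise_1=e^{5L/\gamma}\noise$ and $\noise_2=e^{6L/\gamma}\noise$. Then in time $e^{O(L)}$, with probability at least $0.99$, \textsc{LearnMixture} outputs $k$ vectors that can be ordered so that $\|\widehat w_j-w_j\|\le\noise_2\le\noise^{2/3}$ for all $j$.
\end{theorem}

\begin{proof}
By~\eqref{eq:margin} and~\eqref{eq:params}, each of $2d\kappa$, $6\kappa/\alpha^2$ and $4/\Delta$ is at most $e^L$, and $\noise\le\delta_1/4$. The invariant is now that $\calL$ consists of one vector within $\noise_2$ of $w_j$ for each $j\notin I$.

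\emph{The samples form a source.} A label with $J\notin I$ is always hidden. A label with $J\in I$ is hidden only if $|\ip{w_J-w_j}{x}|\le4\noise_2$ for some $j\ne J$. Let $X_0$ be the set of $x$ at which two predictions are this close. Then
\[
\mu(X_0)\le\alpha^{-2}\kappa\,(4\noise_2/\Delta)^\gamma\le e^{8L}\noise^\gamma\le e^{-10L}.
\]
So the loop continues exactly when $I$ is nonempty, and Theorem~\ref{thm:descent} and Lemma~\ref{lem:propose} then apply.

\emph{Some proposal passes.} Condition on the event of Lemma~\ref{lem:propose}, and let $X$ be the matrix whose rows are the kept covariates. Put $\lambda=e^{-4L/\gamma}$. A given row is within $\lambda$ of the span of the others with probability at most $e^{3L}\kappa\lambda^\gamma\le1/(2d)$. So with probability at least $1/2$, this happens for no row. The columns of $X^{-1}$ then have norm at most $1/\lambda$, which gives $\|\widehat w-w_j\|\le d\noise/\lambda$. Every sample with $J=j$ has residual at most $\noise+d\noise/\lambda\le\noise_1$, so $\widehat w$ passes the test.

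\emph{Every proposal that passes is accurate.} If $\widehat w$ passes, its residual is at most $\noise_1$ with probability at least $\alpha/3$. So some $j\in I$ has $\Pr[|\ip{\widehat w-w_j}{x}|\le2\noise_1]\ge\alpha^2/3$. By anti-concentration, $\|\widehat w-w_j\|\le2\noise_1(3\kappa/\alpha^2)^{1/\gamma}\le\noise_2$. Removing $j$ from $I$ restores the invariant.
\end{proof}

\section{Statistical Query Lower Bounds}\label{sec:sq}

An SQ algorithm with tolerance $\eta$ submits measurable functions $\Phi(x,y)\in[-1,1]$ and receives their expectations up to an adversarial error $\eta$. In this section covariates are not normalized.

\begin{theorem}\label{thm:sq}
For every constant $C>0$ there is a constant $C'$ such that, for all large $d$, there are two families of noiseless instances in $\R^d$ with the following properties. All instances have covariates in general position and $\alpha,\rho\ge d^{-C'}$. For each family, no algorithm making $S$ queries of tolerance $1/S$ can, on every instance, output with probability $1/2$ a vector within $d^{-C'}$ of a regressor.
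\begin{enumerate}
\item[(a)] In the first family, $S=2^{\Omega(\sqrt d)}$. Each $p_j(x)$ is within a factor $1\pm d^{-C}$ of a constant, the covariates are $(d^{C'},1/4)$-anti-concentrated, and the regressors are $d^{-C'}$ apart.
\item[(b)] In the second family, $S=d^{\Omega(\log d/\log\log d)}$. Here $k=d$ and $p_j(x)=1/k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our algorithm uses individual samples, so Theorem~\ref{thm:sq} is evidence of its optimality and not a proof of it. Lattice reduction can beat SQ bounds when the data are extremely precise~\cite{ZSWB22,DK22}. However, an SQ algorithm can simulate independent label noise, so part (a) persists at the noise level allowed by Theorem~\ref{thm:noise}.
\end{remark}

\subsection{Hiding a Direction}

Let $\varphi$ and $\varphi_{1/2}$ be the centered Gaussian densities on $\R$ with variances $1$ and $1/2$, and let $\N_n$ be the standard Gaussian on $\R^n$. Put $T=\sqrt n$. Call a nonnegative measure $\nu$ on $\R$ \emph{tame} if it gives mass $O(1)$ to every unit interval, and define
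\[
\omega(\nu)=\sup_s\big|(\nu*\varphi_{1/2})(s)-1\big|.
\]
For a unit vector $v\in\R^n$, let $P_{\nu,v}$ be the product of the measure $\varphi\,d\nu$ along $v$ with the standard Gaussian on $v^\perp$. Below, $v$ is uniform on the sphere.

\begin{lemma}\label{lem:hidden}
If $\nu$ is tame and $\Phi:\R^n\to[-1,1]$ is measurable, then
\[
\E_v\Big|\int\Phi\,dP_{\nu,v}-\int\Phi\,d\N_n\Big|\le2\omega(\nu)+2^{-\Omega(n)}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:hidden}. To bound $\omega$, fix an even Schwartz function $K$ whose Fourier transform $\widehat K(\xi)=\int K(t)e^{-i\xi t}dt$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $K_r(t)=rK(rt)$.

\begin{lemma}\label{lem:gap}
Let $\nu$ be tame. Suppose that $\int F\,d\nu=\int F\,dt$ for every Schwartz function $F$ with spectrum in $[-T,T]$. Then $\omega(\nu)\le2^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Write $\varphi_{1/2}=F_1+F_2$ with $F_1=\varphi_{1/2}*K_{T/2}$. By hypothesis $\nu*F_1\equiv1$. The function $\widehat F_2(\xi)=e^{-\xi^2/4}(1-\widehat K(2\xi/T))$ vanishes for $|\xi|\le T/2$. So $(1+t^2)|F_2(t)|\le\|\widehat F_2\|_1+\|\widehat F_2''\|_1\le2^{-\Omega(n)}$, and hence $|\nu*F_2|\le2^{-\Omega(n)}$.
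\end{proof}

A \emph{comb} of spacing $h$ is a measure with an atom of mass $h$ at each point of a translate of $h\Z$. By Poisson summation, it integrates every Schwartz function with spectrum in $(-2\pi/h,2\pi/h)$ exactly.

Both families are built from a distribution $\calA$ of pairs $(t,y)$ in which $y$ is one of $k$ polynomials in $t$ of degree at most $c$. For a unit vector $v\in\R^n$, draw $(t,y)\sim\calA$, and let $z$ be $tv$ plus an independent standard Gaussian in $v^\perp$. Let $x$ list the monomials in $z$ of degree at most $c$, padded to length $d$ with independent standard Gaussians. Call the law of $(x,y)$ $P_v$. It is a noiseless MLR, because a polynomial in $t=\ip{v}{z}$ of degree at most $c$ is linear in $x$. Our regressors will have norm at most $2$, so halving the labels gives the required normalization.

\begin{corollary}\label{cor:sq}
Let $q$ be a probability density on $(-1,1)$ with $q(y)=O((1-|y|)^{-1/2})$, and let $G$ be a set with $q(G)\ge1-\beta$. For $y\in G$ let $\nu_y$ be uniformly tame measures with $\omega(\nu_y)\le\beta$. Suppose that
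\[
\calA'\triangleq\one[y\in G,\ |t|\le T]\;\varphi(t)\,\nu_y(dt)\,q(y)\,dy\ \le\ (1+\beta)\calA.
\]
Suppose also that $1/\alpha$ and the Gaussian expectation of $\|x\|$ are at most $\poly(d)$, and that $\beta$ and $2^{-n}$ are smaller than every inverse polynomial in $d$. Then the hardness claim of Theorem~\ref{thm:sq} holds for $\{P_v\}$ with $S=(O(\beta)+2^{-\Omega(n)})^{-1/3}$.
\end{corollary}

\begin{proof}
Let $P_0$ be the law of $(x,y)$ when $z\sim\N_n$ and $y\sim q$ are independent. The restriction to $|t|\le T$ removes mass $2^{-\Omega(n)}$. By Lemma~\ref{lem:hidden} with $\Phi=1$, the measure $\calA'$ has mass at least $1-O(\beta)-2^{-\Omega(n)}$. So it is within $O(\beta)+2^{-\Omega(n)}$ of $\calA$ in total variation. Applying Lemma~\ref{lem:hidden} for each $y\in G$ now gives, for every query $\Phi$,
\begin{equation}\label{eq:close}
\E_v\Big|\int\Phi\,dP_v-\int\Phi\,dP_0\Big|\le\beta'\triangleq O(\beta)+2^{-\Omega(n)}.
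\end{equation}
Fix the coins of the algorithm and answer its $S=\beta'^{-1/3}$ queries according to $P_0$. By Markov's inequality, these answers are valid for all but a $\beta'S^2=o(1)$ fraction of $v$. The output $\widehat w$ does not depend on $v$.

Consider the event $|y-\ip{\widehat w}{x}|\le2d^{-C'}\|x\|$. The density $q$ gives mass $O(\sqrt s)$ to intervals of length $s$. So for large $C'$, this event has probability at most $\alpha/2$ under $P_0$. If $\widehat w$ is within $2d^{-C'}$ of a regressor of $P_v$, it has probability at least $\alpha$ under $P_v$. By~\eqref{eq:close}, this holds for at most a $2\beta'/\alpha=o(1)$ fraction of $v$.
\end{proof}

\subsection{Nearly Constant Weights}

We use translates of a parabola that opens downward, together with their mirror images. A horizontal line meets each of the two collections in pieces of lattices. These pieces are unevenly weighted and have ends, which would reveal $v$. We cancel both defects by slightly changing the weights on one lattice that has no end in $[-T,T]$.

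\begin{proof}[Proof of Theorem~\ref{thm:sq}(a)]
Let $n=\lfloor\sqrt d\rfloor$, $c=2$, $\epsilon=d^{-C-1}$, $h=\pi/(2T)$, $A=T/\epsilon$ and $R=0.8A$. The components and their unnormalized base weights are
\[
f_{\sigma,a}(t)=\sigma\Big(1-\frac{(t-a)^2}{R^2}\Big),\qquad W(a)=\Big(1+\epsilon-\frac{|a|}A\Big)\one[|a|\le A],
\]
for $\sigma\in\{\pm1\}$ and $a\in h\Z\cap[-A,A]$. For $|t|\le T$ we have $|t-a|<\sqrt2R$, so $|f_{\sigma,a}(t)|\le1$. Also $|W(t-u)-W(u)|\le2\epsilon$ for all real $u$ and all $|t|\le T$.

\emph{The measure at one level.} Fix $y\in(-1,1)\setminus\{0\}$. There are four \emph{branches} $b=(\sigma,\pm)$, with offsets $u_b=\pm R\sqrt{1-\sigma y}$. The solutions of $f_{\sigma,a}(t)=y$ are the points $a+u_b$ for the two branches with that $\sigma$. Let $\Sigma_b$ be the comb on $h\Z+u_b$. Let $*$ denote the branch $(\mathrm{sign}\,y,+)$, and put $r_b=u_*/|u_b|\le1$. Since $u_*\le R$, we have $W(t-u_*)\ge0.1$ for $|t|\le T$. Define
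\[
\calE=\sum_br_b\big(W(t-u_b)-W(u_b)\big)\one[|t|\le T]\,\Sigma_b,\qquad\psi=\calE*K_T,\qquad m_y=\sum_br_bW(u_b),
\]
\[
\nu_y=\frac1{m_y}\Big(\sum_br_bW(u_b)\,\Sigma_b+\calE-\psi\,\Sigma_*\Big).
\]
We have $|\psi|=O(\epsilon)$ because $hT=\pi/2$, and $0.1\le m_y\le5$. So $\nu_y$ is nonnegative and tame.

Let $F$ be a Schwartz function with spectrum in $[-T,T]$. Then $F\psi$ is Schwartz with spectrum in $[-3T,3T]$, and $2\pi/h=4T$. Hence
\[
\int F\psi\,d\Sigma_*=\int F\psi\,dt=\int(F*K_T)\,d\calE=\int F\,d\calE.
\]
It follows that $\int F\,d\nu_y=\int F\,dt$, so $\omega(\nu_y)\le2^{-\Omega(n)}$ by Lemma~\ref{lem:gap}.

\emph{The mixture.} Let $q(y)\propto m_y/u_*$ and $G=(-1,1)\setminus\{0\}$, and let $\calA$ be the normalization of $\calA'$. The mass of $\calA'$ is $1\pm2^{-\Omega(n)}$ by Lemma~\ref{lem:hidden}. On $|t|\le T$, the measure $\calA$ is proportional to
\[
\varphi(t)\sum_b\big(W(t-u_b)-\one[b=*]\,\psi(t)\big)\,\Sigma_b(dt)\,\frac{dy}{|u_b|}.
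\]
Along the curve $t=a+u_b(y)$ we have $|dy|/|u_b|=2|dt|/R^2$. So under $\calA$, the label is $f_{\sigma,a}(t)$ for a random $(\sigma,a)$. The joint density of $(t,\sigma,a)$ is proportional to $\varphi(t)W(a)$, except on the branch $*$, where $W(a)\ge0.1$ is changed by $O(\epsilon)$. Thus the mixing weights are within a factor $1\pm O(\epsilon)$ of constants proportional to $W(a)$. We have $k=O(n/\epsilon)$ and $\alpha=\Omega(\epsilon/k)$, and $t$ has density at most $2\varphi$.

\emph{The remaining properties.} The regressors have norm at most $2$. Comparing linear and quadratic coefficients shows that they are at least $2h/R^2$ apart. For a unit vector $u$, the quadratic polynomial $\ip{u}{x}$ has Gaussian $L^2$ norm at least $1/\poly(d)$. The Carbery--Wright inequality~\cite{CW01} states that a quadratic polynomial $P$ of Gaussians has $\Pr[|P|\le s\|P\|_2]=O(\sqrt s)$. Since $\E\|x\|\le\poly(d)$, the covariates are $(\poly(d),1/4)$-anti-concentrated, and~\eqref{eq:margin} gives the margin. Now apply Corollary~\ref{cor:sq} with $\beta=2^{-\Omega(n)}$.
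\end{proof}

\subsection{Uniform Weights}

Here we approximate the example from the introduction by polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:sq}(b)]
Let $n=\lceil\ln^2d\rceil$, $c=\lfloor\ln d/\ln(n+1)\rfloor$ and $A=\sqrt d$. There are at most $(n+1)^c\le d$ monomials. For $a\in\frac{2\pi}d\{0,\dots,d-1\}$, let $f_a(t)$ be the Taylor polynomial of degree $c$ at $0$ of $\cos(t/A+a)$. Let $\calA$ be the law of $(t,f_a(t))$, where $t$ is standard Gaussian and $a$ is uniform and independent.

Put $\theta=t/A$ and $\lambda=d^{-c/12}$. On $|t|\le2T$, both $f_a$ and its derivative in $\theta$ are within $(2T/A)^c\le\lambda^4$ of those of the cosine. Let $q(y)=1/(\pi\sqrt{1-y^2})$ and $G=\{y:\sqrt{1-y^2}\ge\lambda\}$, so that $q(G)=1-O(\lambda)$.

\emph{The measure at one level.} Fix $y\in G$. As $a$ varies, the solutions of $\cos(t/A+a)=y$ form the two lattices $h\Z\pm A\arccos y$, where $h=2\pi A/d$. Let $\nu_y^0$ be the average of their combs. Since $2\pi/h>T$, Lemma~\ref{lem:gap} gives $\omega(\nu_y^0)\le2^{-\Omega(n)}$.

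Take an atom of $\nu_y^0$ with $|t|\le T+1$, and its index $a$. There the cosine has slope of size $\sqrt{1-y^2}\ge\lambda$ in $\theta$. So $f_a=y$ has a solution $t'$ with $|t'-t|\le2A\lambda^3\le\lambda^2$, at which the slope of $f_a$ is the same up to a factor $1\pm O(\lambda^2)$. Move the atom to $t'$ and give it the mass
\[
\frac1{d\,q(y)\,|f_a'(t')|}=\big(1\pm O(\lambda^2)\big)\frac h2.
\]
Doing this for all such atoms defines $\nu_y$, with $\omega(\nu_y)\le O(\lambda^2)+2^{-\Omega(n)}$. Two such atoms with the same index have opposite slopes, so the pairs $(a,t')$ are distinct. The change of variables $y=f_a(t)$ therefore shows that $\calA'\le\calA$.

\emph{The remaining properties.} The covariates are in general position, because a nonzero polynomial vanishes only on a null set. The regressors have norm at most $\sum_j(\sqrt n/A)^j\le2$, and $\E\|x\|^2\le d(2c)^c\le d^2$. For $a\ne a'$,
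\[
|\cos(\theta+a)-\cos(\theta+a')|\ge\frac4d\,\Big|\sin\Big(\theta+\frac{a+a'}2\Big)\Big|.
\]
The last factor is at most $s$ with probability $O(As)$. Take $s=d^{-6}$ and a union bound over pairs. Except with probability $o(d^{-3})$, all predictions are more than $2d^{-7}$ apart and $\|x\|\le d^3$. So after halving the labels, the margin is $d^{-10}$. Now apply Corollary~\ref{cor:sq} with $\beta=O(\lambda)+2^{-\Omega(n)}=d^{-\Omega(\log d/\log\log d)}$.
\end{proof}

\appendix

\section{Deferred Proof of Lemma~\ref{lem:hidden}}\label{app:hidden}

\begin{proof}
Let $h_j$ be the orthonormal Hermite polynomials, and set $a_j=\int h_j\varphi\,d\nu-\one[j=0]$. Cram\'er's inequality $|h_j(t)|\le1.09\,e^{t^2/4}$ and tameness give $|a_j|=O(1)$. For standard Gaussians $s,t$ with correlation $1/\sqrt2$, we have $\E[h_j(s)\mid t]=2^{-j/2}h_j(t)$. Integrating this against $\varphi\,d\nu$ gives
\[
2^{-j/2}a_j=\E_{s\sim\N(0,1)}\Big[h_j(s)\big((\nu*\varphi_{1/2})(s/\sqrt2)-1\big)\Big],
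\]
and so $|a_j|\le2^{j/2}\omega(\nu)$.

First let $\Phi$ be any polynomial, with Hermite coefficient tensors $\Phi_j$. Then $\sum_j\|\Phi_j\|^2=\|\Phi\|^2_{L^2(\N_n)}$, and the Gaussian mean of $\Phi$ given $\ip{v}{z}=t$ is $\sum_j\ip{\Phi_j}{v^{\otimes j}}h_j(t)$. So the difference of integrals in the lemma is $D(v)=\sum_ja_j\ip{\Phi_j}{v^{\otimes j}}$. For an independent copy $v'$ of $v$, let
\[
m_j=\big\|\E v^{\otimes2j}\big\|^2=\E\ip{v}{v'}^{2j}=\prod_{i<j}\frac{2i+1}{2i+n}.
\]
Then $\E\ip{\Phi_j}{v^{\otimes j}}^2=\ip{\Phi_j\otimes\Phi_j}{\E v^{\otimes2j}}\le\|\Phi_j\|^2\sqrt{m_j}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hermite}
\E_v|D(v)|\le\|\Phi\|_{L^2(\N_n)}\Big(\sum_ja_j^2\sqrt{m_j}\Big)^{1/2}.
\end{equation}
Let $r=\lfloor n/32\rfloor$. For $j\le r$ we have $m_j\le16^{-j}$, so these terms sum to at most $2\omega(\nu)^2$. For $j>r$ and $n\ge9$,
\[
m_j\le16^{-r}\prod_{i=r}^{j-1}\frac{2i+1}{2i+9}\le16^{-r}\Big(\frac{2r+7}{2j+7}\Big)^4,
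\]
so the remaining terms sum to $O(n4^{-r})$.

Finally, the finite measure $\N_n+\E_vP_{\nu,v}$ has an exponential moment, so polynomials are dense in its $L^2$ space. Both sides of~\eqref{eq:hermite} are continuous in that space. Hence~\eqref{eq:hermite} holds for every bounded measurable $\Phi$, and the lemma follows.
\end{proof}

\end{document}
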